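\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\tS}{\tilde S}
\newcommand{\Fm}{F_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The selection principle for action minimizing measures]{The zero-temperature selection principle for action minimizing measures: a sharp error term and almost sure validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

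\subsection{Statement of results}
Fix $\omega\in\R^d$ and a $\Z^d$-periodic potential $V$ of class $C^3$, and put
$$\LL(x,v)=\frac{|v|^2}{2}-V(x)-\langle\omega,v\rangle .$$
Let $\lambda_\beta$ be the largest eigenvalue of
$$\mathcal H_\beta=\frac1{2\beta}(\nabla+\beta\omega)^2+\beta V$$
on $\T^d$, and let $\psi_\beta,\psi_\beta^*$ be positive eigenfunctions of $\mathcal H_\beta$ and of its adjoint. The probability $\mu_\beta^0$ proportional to $\psi_\beta\psi_\beta^*\,dx$ is the one-time marginal of a stationary Gibbs measure $\mu_\beta$ on paths. As $\beta\to\infty$, every limit point of $\mu_\beta$ is an action minimizing measure of the Euler--Lagrange flow $\phi$. The question is which ones occur.

Let $-c$ be the minimal average action. For a minimizing measure $\mu$, with entropy $h(\mu)$ and nonnegative Lyapunov exponents $\lambda_1^+,\dots,\lambda_d^+$, set
$$\Lambda(\mu)=\int\sum_{i=1}^d\lambda_i^+\,d\mu,\qquad F(\mu)=h(\mu)-\tfrac12\Lambda(\mu).$$
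Let $\Fm$ be the supremum of $F$ over minimizing measures, and let $P_\beta=\lambda_\beta-\beta c$.

Anantharaman \cite{A1,A2} proved that limit points maximize $F$, under three assumptions (A1)--(A3) on the minimizers of the action. We determine what holds without them. Linearize the equations of motion along a random path of law $\mu_\beta$, add a small imaginary potential $i\eta$, and call $\Lambda_\eta(\mu_\beta)$ the sum of the $d$ largest Lyapunov exponents (see paragraph 1.2). We say that a sequence $\beta_k\to\infty$ is \emph{convergent} if $\mu_{\beta_k}$ tends to some $\mu_\infty$ and the \emph{defect}
$$D=\Lambda(\mu_\infty)-\lim_k\Lambda_{\beta_k^{-1/4}}(\mu_{\beta_k})$$
exists. Every sequence has a convergent subsequence, and $D\ge0$.

\begin{theo}\label{t:main}
For every $V$ and $\omega$, and every convergent sequence,
$$\Fm\le\liminf_{\beta\to\infty}P_\beta\le\limsup_kP_{\beta_k}\le F(\mu_\infty)+2D .$$
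\end{theo}

Thus, if the defect always vanishes,
\begin{equation}\label{e:princ}
\lambda_\beta=\beta c+\Fm+o(1),\quad\text{and every limit point of $\mu_\beta$ maximizes $F$.}
\end{equation}
Corollary \ref{c:iff} gives a converse. We shall also see that (A3) alone implies $D=0$, so that (A1) and (A2) are superfluous.

One would like \eqref{e:princ} to hold with no assumption at all. This is false, even for trigonometric polynomials, and the constant $2$ above is optimal.

\begin{theo}\label{t:ex}
Let $d=1$, $0<\varkappa\le1/7$, and
$$g(x)=\frac{\varkappa}{2\pi}\sin(2\pi x)\,(2+\cos2\pi x),\qquad V=-\frac{g^2}2,\qquad \omega=\frac{2\varkappa}{\pi^2}.$$
Then $\Fm=-\varkappa/2$ is attained only at $\delta_{1/2}$, whereas
$$\mu_\beta^0\to\tfrac14\delta_0+\tfrac34\delta_{1/2},\qquad F(\mu_\infty)=-\frac{3\varkappa}4,\qquad P_\beta\to0,\qquad D=\frac{3\varkappa}8 .$$
In particular both assertions in \eqref{e:princ} fail, and $\lim P_\beta=F(\mu_\infty)+2D$.
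\end{theo}

Taking a product with a free particle gives an example in every dimension. Such examples are exceptional, in the sense of prevalence \cite{HSY}:

\begin{theo}\label{t:prev}
Let $3\le r<\infty$ be an integer and $\omega\in\R^d$. For almost every $V\in C^r(\T^d)$ the defect always vanishes, and \eqref{e:princ} holds. In finite-dimensional affine families, the same is true almost everywhere on each of the strata where several minimizing measures coexist.
\end{theo}

The precise statement is Theorem \ref{t:strata}. No hyperbolicity, and no information on the structure of the Aubry set, enters its proof.

\subsection{More details}
We treat together the flow and its discrete time analogue.

{\bf Deterministic dynamics.} In discrete time we put
$$S(x,y)=\tfrac12|y-x|^2-V(x)-\langle\omega,y-x\rangle,$$
and $\phi$ is the twist map generated by $S$. In continuous time, replacing $(V,\omega,\beta)$ by $(\tau^2V,\tau\omega,\beta/\tau)$ leaves $\mu_\beta^0$ unchanged and multiplies $P_\beta$, $h$ and $\Lambda$ by $\tau$. We choose the unit of time so that $\|V''\|\le1/2$, let $S(x,y)$ be the least action from $x$ to $y$ in time one, and observe all paths at integer times. In both models:

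\smallskip
{\bf (S)} $S$ is $C^3$ on $\R^{2d}$ and invariant under the diagonal action of $\Z^d$. Its second and third derivatives are bounded, and so is $S-\frac12|y-x|^2+\langle\omega,y-x\rangle$. The matrix $B=\partial_1\partial_2S$ satisfies $\|B+I\|\le1/2$.
\smallskip

The path space is $W=(\R^d)^\Z/\Z^d$, with shift $\sigma$. The marginal on $\T^d$ of a stationary probability $\nu$ is written $\nu^0$. We use two classical facts \cite{Fa,Mat}. First, there is a periodic Lipschitz function $u$ such that
$$\tS(x,y):=S(x,y)+c+u(x)-u(y)\ge0 ,$$
and minimizing measures are carried by the compact set $Z\subset W$ of paths along which $\tS$ vanishes. Second, a path in the Mather set is a Lipschitz function of its position at time $0$.

\smallskip
{\bf Stochastic dynamics.} The Gibbs measure $\mu_\beta$ is the stationary Markov chain with transition density $e^{-\lambda_\beta}k_\beta(x,y)\psi_\beta(y)/\psi_\beta(x)$ on $\R^d$, where:

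\smallskip
{\bf (K)} $k_\beta=(\beta/2\pi)^{d/2}a_\beta\,e^{-\beta S}$, and $a_\beta\to|\det B|^{1/2}$ uniformly on $\R^{2d}$.
\smallskip

In continuous time $k_\beta$ is the kernel of $\exp\mathcal H_\beta$; we check (S) and (K) in paragraph 2.2. In discrete time $a_\beta=1$, and $e^{\lambda_\beta}$, $\psi_\beta$ are by definition the principal eigenvalue and periodic eigenfunction of $k_\beta$. In both models, with no assumption, $(\mu_\beta)$ is relatively compact as $\beta\to\infty$ and its limit points are minimizing measures \cite[Lemma 1.2.2, Theorem 1.2.3(a)]{A1}.

\smallskip
{\bf Linearized dynamics.} For any $x\in W$, let $J(x)$ be the hessian of the formal sum $\sum_iS(x_i,x_{i+1})$. It is block tridiagonal, with $J_{i,i+1}=B(x_i,x_{i+1})$, and its norm is at most a constant $R$. Let $J_n$ be its restriction to the sites $1,\dots,n$. For $z\in\C$, let $T_n^z(x)$ be the map $(Y_0,Y_1)\mapsto(Y_n,Y_{n+1})$ defined by the recurrence $(J(x)+z)Y=0$. For a stationary $\nu$ and $\eta\ge0$ we put
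$$\Lambda_\eta(\nu)=\lim_n\frac1n\int\log\|\wedge^dT_n^{i\eta}\|\,d\nu .$$
Along an orbit, $T_n^0$ is the differential of $\phi^n$ in the coordinates $(x_0,x_1)$. Hence $\Lambda_0(\mu)=\Lambda(\mu)$ for minimizing $\mu$.

\smallskip
{\bf Behaviour as $\beta\to\infty$.} Given a convergent sequence, let $\alpha_q$ be the dyadic grid of mesh $2^{-q}$, translated by a vector independent of $q$ so that all walls are $\mu_\infty^0$-negligible. Write $[x]\in\Z^d$ for the index of the cube containing $x$. Let $h(\nu,\alpha_q)$ be the entropy of $\nu$ for the partition of $W$ given by $([x_0],[x_1])$ modulo integer translations, and set
$$\bar h=\lim_q\,\limsup_kh(\mu_{\beta_k},\alpha_q).$$
Theorem \ref{t:main} is contained in the following statement.

\begin{theo}\label{t:full}
In both models:

(a) $\liminf_{\beta\to\infty}P_\beta\ge\Fm$.

\noindent For every convergent sequence, $0\le\bar h\le h(\mu_\infty)$ and

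(b) $\limsup_kP_{\beta_k}\le\bar h-\frac12\Lambda(\mu_\infty)+2D$;

(c) $\limsup_{\beta\to\infty}P_\beta\ge\bar h-\frac12\Lambda(\mu_\infty)+\frac12D$.
\end{theo}

\begin{coro}\label{c:iff}
The following are equivalent:

(i) $D=0$ for every convergent sequence;

(ii) \eqref{e:princ} holds, and $\bar h=h(\mu_\infty)$ for every convergent sequence.

\noindent If all minimizing measures have zero entropy, (i) is equivalent to \eqref{e:princ}.
\end{coro}

Indeed, (a) and (b) show that (i) implies (ii), and (c) gives the converse.

Here are two sufficient conditions. Let $W_1$ be the Wasserstein distance on $\T^d$. Let $S_n(x,y)$ be the minimum of $\sum_{i=0}^{n-1}\tS(x_i,x_{i+1})$ with $x_0=x$, $x_n=y$. In (A3), $u$ may be replaced by any continuous periodic function.

\smallskip
{\bf (P)} There are a minimizing measure $\mu$, constants $a,C>0$ and, for large $\beta$, probabilities $m_\beta\le C\mu^0$ such that $W_1(\mu_\beta^0,m_\beta)\le\beta^{-a}$.

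\smallskip
{\bf (A3)} $\displaystyle\limsup_{\beta\to\infty}\ \beta^d\int_{\R^{2d}/\Z^d}e^{-\beta S_n(x,y)}\,dx\,dy\le e^{o(n)}$ as $n\to\infty$.
\smallskip

The second is implied by the integral bound in Assumption (A3) of \cite{A1}. We also allow the variant (A3$'$), in which $\beta^d\int e^{-\beta S_n}dx\,dy$ is replaced by $\sup_x\beta^{d/2}\int e^{-\beta S_n(x,y)}dy$.

\begin{theo}\label{t:suff}
Each of (P), (A3), (A3$'$) implies that $D=0$ for every convergent sequence. Under (A3) or (A3$'$), moreover, limit points have zero entropy.
\end{theo}

In particular, a limit which is reached at a polynomial rate in $W_1$ always maximizes $F$.

We now make Theorem \ref{t:prev} precise. List the functions $1$, $\cos2\pi\langle m,x\rangle$, $\sin2\pi\langle m,x\rangle$ as $e_1,e_2,\dots$, by increasing $|m|$. Let $\zeta_l$ be independent and uniform on $[-1,1]$. The law of $V_\zeta=\sum_l\zeta_l\,l^{-r-2}e_l$ has compact support in $C^r(\T^d)$. Fix $p\ge0$, functions $V,f_1,\dots,f_p\in C^r(\T^d)$ and vectors $\omega,\omega_1,\dots,\omega_p$. To $t\in\R^p$ we attach the data
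$$V+V_\zeta+\sum t_if_i,\qquad\omega+\sum t_i\omega_i .$$
Their critical value $c(t)$ is convex in $t$. The set $\Sigma_j=\{t:\dim\partial c(t)\ge j\}$ is countably $(p-j)$-rectifiable, and at each of its points there are at least $j+1$ ergodic minimizing measures.

\begin{theo}\label{t:strata}
For almost every $\zeta$ and every $0\le j\le p$, condition (P) holds at almost every $t\in\Sigma_j$ for the $(p-j)$-dimensional Hausdorff measure.
\end{theo}

The case $p=0$ is the first sentence of Theorem \ref{t:prev}. For $j=0$ the minimizing measure is typically unique (compare \cite{Mn}), and the content of \eqref{e:princ} is the expansion of $\lambda_\beta$. For $j\ge1$ it is also a selection principle.

\begin{rem}
We do not obtain a formula for $\lim P_\beta$ when $D>0$. We do not know whether Theorem \ref{t:prev} holds for $r=\infty$, and we only treat flat tori.
\end{rem}

{\bf Hamilton--Jacobi equations and earlier work.} The number $\lambda_\beta/\beta$ is the ergodic constant of the equation $-\frac1{2\beta}\Delta w+\frac12|\nabla w+\omega|^2+V=\mathrm{const}$. So \eqref{e:princ} computes its derivative at zero viscosity. The bound $P_\beta=O(1)$ holds in general \cite{TZ}. The limit of $P_\beta$ was identified in \cite{AIPS} when the Aubry set consists of finitely many hyperbolic fixed points or periodic orbits, which is still the setting of the recent papers \cite{MNT,IS}. For degenerate wells and $\omega=0$, see \cite{Yu}. Kifer \cite{Ki} proved an analogous pressure formula for small random perturbations of hyperbolic flows. One-dimensional selection is studied in \cite{GISY}, for Evans's approximation scheme and in connection with the present one. The weights in Theorem \ref{t:ex} are the classical ones, given by the times that an orbit just above the separatrix spends near each maximum of $V$.

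The comparison of entropies and the use of Thouless's formula come from \cite{A1}. For diffeomorphisms, the idea that a defect of entropy is controlled by a defect of Lyapunov exponents appears in \cite{BCS,LY,LTTY}. We also borrow the subharmonicity argument of \cite{CS}, the avalanche principle of \cite{GS}, and the formula of \cite{GSV} relating information and estimation error. The last one replaces the Laplace method of \cite{A1}, and this is what removes the assumptions.

\section{Proof of the results}

Constants $C$ do not depend on $n$ or $\beta$. The letter $H$ denotes Shannon or differential entropy, and $I$ mutual information. Paths are lifted so that $x_0$ lies in a fixed unit cube, a union of cubes of the grids. We put $b(\nu)=\int\log|\det B(x_0,x_1)|\,d\nu$.

\begin{lem}\label{l:th}
For every stationary $\nu$ there is a measure $N_\nu$ of mass $d$ on $[-R,R]$, depending weakly continuously on $\nu$, such that:

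(a) $\big|\frac1n\int\tr f(J_n)\,d\nu-\int f\,dN_\nu\big|\le\frac Cn\int_{-R}^R|f'|$ for $f\in C^1$;

(b) $\Lambda_\eta(\nu)=\int\log|E+i\eta|\,dN_\nu(E)-b(\nu)$ for all $\eta\ge0$;

(c) for $0<\eta\le1/2$,
$$\Lambda_\eta(\nu)\ge\frac1n\int\max_{0\le j\le2d}\log\|\wedge^jT_n^{i\eta}\|\,d\nu-\frac{C\log(1/\eta)}n .$$
\end{lem}

\begin{proof}
The measure $N_\nu$ is the density of states. Its moments $\int\tr(J^m)_{00}\,d\nu$ are integrals of bounded continuous functions of finitely many coordinates, which gives continuity. The matrix $J_{mn}$ differs from the direct sum of the $J_n\circ\sigma^{jn}$, $0\le j<m$, by a matrix of rank at most $2dm$. Their eigenvalue counting functions therefore differ by at most $2dm$, and (a) follows as $m\to\infty$.

Let $z\notin\R$. By block Gaussian elimination, the map $Y_1\mapsto Y_{n+1}$ (with $Y_0=0$) has determinant of modulus
$$\Theta_n=|\det(J_n+z)|\Big/\prod_{i=1}^n|\det B(x_i,x_{i+1})| .$$
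Thus $\Theta_n\le\|\wedge^dT_n^z\|$. Conversely, solving the Dirichlet problem defines maps $R_0,R_1$ sending $(Y_0,Y_{n+1})$ to $(Y_0,Y_1)$ and to $(Y_n,Y_{n+1})$. Their norms are at most $K=C+C/|\mathrm{Im}\,z|$. We have $T_n^z=R_1R_0^{-1}$ and $|\det R_0|=1/\Theta_n$, so
$$\|\wedge^jT_n^z\|\le\|\wedge^jR_1\|\,\|\wedge^{2d-j}R_0\|\,\Theta_n\le K^{2d}\Theta_n .$$
With (a), this proves (c), and shows that for $z\notin\R$
$$\lim_n\frac1n\int\log\|\wedge^dT_n^z\|\,d\nu=\int\log|E+z|\,dN_\nu-b(\nu).$$
Both sides are subharmonic on $\C$, the left one as a decreasing limit along $n=2^m$. They agree almost everywhere, hence everywhere.
\end{proof}

So $\Lambda_\eta(\nu)$ is nondecreasing in $\eta$, tends to $\Lambda_0(\nu)$ as $\eta\to0$, and is continuous in $\nu$ for fixed $\eta>0$. This gives $D\ge0$. If $\mu$ is minimizing, then $J_n\ge0$ almost surely, so $N_\mu$ is carried by $[0,R]$.

\subsection{Proof for the discrete time model}
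Apart from the proof of Theorem \ref{t:strata}, this paragraph uses only (S), (K) and the facts recalled in paragraph 1.2. It therefore applies to both models.

Given a path, we write $e=(x_0,x_{n+1})$ for its end points and $\mathbf x=(x_1,\dots,x_n)$. For $y\in\R^{nd}$ we put
$$A(y)=\tS(x_0,y_1)+\sum_{i=1}^{n-1}\tS(y_i,y_{i+1})+\tS(y_n,x_{n+1}).$$
The terms $u(y_i)$ cancel. Hence $A$ is a \emph{nonnegative} $C^3$ function with $A''(\mathbf x)=J_n$, and the remainder in its second order Taylor formula, for an increment $w$, is at most $C\sum|w_i|^3$. Throughout, $G$ is a standard Gaussian vector in $\R^{nd}$, independent of the path.

We use the following elementary fact. On laws on $\Z^m$ with uniformly bounded second moment, $H$ is bounded, and continuous for pointwise convergence.

\smallskip
{\bf Lower bounds.}

\begin{lem}\label{l:low}
Let stationary measures $\nu_k$ converge to a measure $\mu$ such that $\mu^0$ does not charge the walls of $\alpha_q$. Suppose that $0<\eta_k\le1$, $\beta_k\eta_k^3\to\infty$ and $\beta_k\int\tS\,d\nu_k\to0$. Then
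$$P_{\beta_k}\ge h(\nu_k,\alpha_q)-\tfrac12\Lambda_{\eta_k}(\nu_k)-o(1).$$
\end{lem}

\begin{proof}
We drop the index $k$. Below, $o(1)$ refers to $k\to\infty$ and is uniform in $n$. Let $x$ have law $\nu$, and put
$$Q=(J_n^2+\eta^2)^{1/2},\qquad z=\mathbf x+(\beta Q)^{-1/2}G .$$
Let $\pi$ be the density of $n$ successive positions of the Gibbs chain, the first one being standard Gaussian. The inequality $H(z)\le-\EE\log\pi(z)$ and $\tS\ge0$ give
$$nP_\beta\ge H(z)+\frac{nd}2\log\frac\beta{2\pi}+\sum_{i=1}^{n-1}\EE\log a_\beta(z_i,z_{i+1})-\beta\,\EE A(z)-O_k(1).$$
Given $x$, each $z_i-x_i$ is a centred Gaussian vector of covariance at most $(\beta\eta)^{-1}$. By (K), the sum equals $\frac n2(b(\nu)+o(1))$. By Taylor's formula,
$$\beta\,\EE A(z)\le\beta\,\EE A(\mathbf x)+\tfrac12\EE\tr(J_nQ^{-1})+Cn(\beta\eta^3)^{-1/2}\le\frac{nd}2+n\,o(1).$$
Moreover
$$H(z)=I(x;z)+\frac{nd}2\log\frac{2\pi \mathrm{e}}\beta-\frac12\EE\log\det Q,$$
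and $I(x;z)\ge H([x_1],\dots,[x_n])-\sum_iH([x_i]-[z_i])$. Each $[x_i]-[z_i]$ has bounded second moment and vanishes with probability $1-o(1)$, since the walls are $\mu^0$-negligible. Its entropy is therefore $o(1)$. Add up, divide by $n$, let $n\to\infty$ and apply Lemma \ref{l:th}.
\end{proof}

Take $\nu_k=\mu$ minimizing, $\eta_k=\beta_k^{-1/4}$, and grids adapted to $\mu$. Letting $q\to\infty$ we obtain Theorem \ref{t:full}(a). In particular $P_\beta\ge-C$.

From now on $x$ has law $\mu_\beta$, and
$$\xi_i=\partial_2S(x_{i-1},x_i)+\partial_1S(x_i,x_{i+1}),$$
so that $\nabla A(\mathbf x)=\xi=(\xi_1,\dots,\xi_n)$. The form of the transition density gives
\begin{equation}\label{e:one}
P_\beta=H(x_1\,|\,x_0)+\frac d2\log\frac\beta{2\pi}+\EE\log a_\beta(x_0,x_1)-\beta\,\EE\tS(x_0,x_1).
\end{equation}

\begin{lem}\label{l:apr}
For large $\beta$:

(a) $\EE\tS(x_0,x_1)\le C\beta^{-1}\log\beta$;

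(b) if $O$ is a neighbourhood of $\{(\gamma_0,\dots,\gamma_n):\gamma\in Z\}$, then $(x_0,\dots,x_n)\notin O$ with probability at most $C_O\,\beta^{-1}\log\beta$;

(c) $\EE|\xi_i|^m\le C_m\beta^{-m/2}$ for every $m\ge1$.
\end{lem}

\begin{proof}
By Jensen's inequality, $H(x_1|x_0)\le\EE\tS+\sup_x\log\int e^{-\tS(x,y)}dy$. So (a) follows from \eqref{e:one} and $P_\beta\ge-C$.

By compactness there are $m$ and $\delta>0$ such that $\sum_{|i|\le m}\tS(x_i,x_{i+1})\le\delta$ implies $(x_0,\dots,x_n)\in O$. Markov's inequality gives (b).

Given the other coordinates, the density of $x_i$ is within a bounded factor of the normalized density $e^{-\beta f}$, where $f=S(x_{i-1},\cdot)+S(\cdot,x_{i+1})$. Now $f(y-t)\le f(y)-\langle t,\nabla f(y)\rangle+C|t|^2$. Integrating in $y$ gives $\EE e^{\beta\langle t,\xi_i\rangle}\le Ce^{C\beta|t|^2}$, whence (c).
\end{proof}

By (a), $x_1-x_0$ has bounded second moment. The entropy of any fixed number of cubes thus converges along a convergent sequence, and subadditivity gives $\bar h\le h(\mu_\infty)$.

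To prove Theorem \ref{t:full}(c), apply Lemma \ref{l:low} to $\nu_k=\mu_{\beta_k}$ and $\eta_k=\beta_k^{-1/4}$, at the inverse temperatures $\beta_k'=\beta_k/\log^2\beta_k$. Its hypotheses hold by Lemma \ref{l:apr}(a). We get
$$\limsup_kP_{\beta_k'}\ge\limsup_kh(\mu_{\beta_k},\alpha_q)-\tfrac12(\Lambda(\mu_\infty)-D),$$
and we let $q\to\infty$.

\smallskip
{\bf The upper bound.} We observe the path through a Gaussian noise of size $\rho$:
$$y=y_\rho=\mathbf x+\rho G,\qquad\mathcal I(\rho)=I(\mathbf x;y_\rho\,|\,e),\qquad J'=A''(y).$$
Fix $M>1$, and put $\rho_0=M\beta^{-1/2}$ and $\rho_1=1/M$. For fixed $\beta$ we have $H(e)\le O(\log n)$, so \eqref{e:one} and the Markov property give
\begin{equation}\label{e:split}
nP_\beta\le\mathcal I(\rho_1)+\big(\mathcal I(\rho_0)-\mathcal I(\rho_1)\big)+X+n\,\EE\log a_\beta+O(\log n),
\end{equation}
where
$$X=H(\mathbf x\,|\,y_{\rho_0},e)+\frac{nd}2\log\frac\beta{2\pi}-\beta\,\EE A(\mathbf x).$$
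We write $\overline{\lim}$ for $\limsup_k\limsup_n$, with $\beta=\beta_k$, and bound the first three terms of \eqref{e:split} in turn.

Given the cubes $[x_i]$, each coordinate of $\mathbf x$ has variance at most $4^{-q}$. Therefore
$$\mathcal I(\rho_1)\le H([x_1],\dots,[x_n])+\frac{nd}2\log(1+M^24^{-q}).$$
Letting $q\to\infty$ at the end,
\begin{equation}\label{e:macro}
\overline{\lim}\ \tfrac1n\mathcal I(\rho_1)\le\bar h .
\end{equation}

\begin{lem}\label{l:meso}
For $0<\kappa<1/2$,
$$\overline{\lim}\ \frac{\mathcal I(\rho_0)-\mathcal I(\rho_1)}n\le\frac2{1-\kappa}\big(\Lambda_{M^{\kappa-1}}(\mu_\infty)-\Lambda(\mu_\infty)+D\big)+\frac{CM^{-\kappa}}\kappa .$$
\end{lem}

\begin{proof}
We use the formula of Guo, Shamai and Verd\'u \cite{GSV}. For a square integrable random vector $\mathbf x$, the derivative of $I(\mathbf x;\sqrt t\,\mathbf x+G)$ in $t$ is half the least mean square error in estimating $\mathbf x$ from $\sqrt t\,\mathbf x+G$. Applied conditionally on $e$, it gives
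$$\mathcal I(\rho_0)-\mathcal I(\rho_1)\le\int_{\rho_0}^{\rho_1}\frac{\EE|\hat x-\mathbf x|^2}{\rho^2}\,\frac{d\rho}\rho$$
for any estimator $\hat x=\hat x(y_\rho,e)$. We choose one regularized Newton step. Let
$$s=\max(\rho,\beta^{-1/2}/\rho),\quad\theta=s^{1-\kappa},\quad f_\theta(E)=\frac{\theta^2}{E^2+\theta^2},\quad g_\theta(E)=\frac E{E^2+\theta^2},$$
and $\hat x=y-g_\theta(J')\nabla A(y)$. By Taylor's formula $\nabla A(y)=\xi+\rho J'G+\mathbf r$, with $\EE|\mathbf r|^2\le Cn\rho^4$. Hence
$$\hat x-\mathbf x=\rho f_\theta(J')G-g_\theta(J')(\xi+\mathbf r).$$
Since $|g_\theta|\le1/\theta$, Lemma \ref{l:apr}(c) shows that the last term has $L^2$ norm at most $C\sqrt n\,\rho s/\theta$.

Next, $f_\theta(E)=\mathrm{Re}\,\frac{i\theta}{E+i\theta}$. The resolvent identity gives
$$|f_\theta(J')G-f_\theta(J_n)G|\le|(J'-J_n)w|,\qquad w=(J_n+i\theta)^{-1}G .$$
Given the path, each coordinate of $w$ is Gaussian with variance at most $\theta^{-2}$. The blocks in row $i$ of $J'-J_n$ are bounded by $C\rho\max_{|j-i|\le1}|G_j|$. By Cauchy--Schwarz, the right side has $L^2$ norm at most $C\sqrt n\,\rho/\theta$.

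As $0\le f_\theta\le1$ and $\rho/\theta\le s/\theta=s^\kappa\le1$, we conclude that
$$\rho^{-2}\,\EE|\hat x-\mathbf x|^2\le\EE\tr f_\theta(J_n)+Cns^\kappa .$$
When $\rho$ runs through $[\rho_0,\rho_1]$, $s$ runs twice through $[\beta^{-1/4},1/M]$, and $d\rho/\rho=|d\theta|/((1-\kappa)\theta)$. Finally, $f_\theta(E)=\theta\,\partial_\theta\log|E+i\theta|$. By Lemma \ref{l:th},
$$\limsup_n\frac{\mathcal I(\rho_0)-\mathcal I(\rho_1)}n\le\frac2{1-\kappa}\big(\Lambda_{M^{\kappa-1}}(\mu_\beta)-\Lambda_{\beta^{(\kappa-1)/4}}(\mu_\beta)\big)+\frac{CM^{-\kappa}}\kappa .$$
Use $\Lambda_{\beta^{(\kappa-1)/4}}\ge\Lambda_{\beta^{-1/4}}$ and let $k\to\infty$.
\end{proof}

\begin{lem}\label{l:micro}
For every $M$, $\ \overline{\lim}\ X/n\le-\frac12(\Lambda(\mu_\infty)+b(\mu_\infty))$.
\end{lem}

\begin{proof}
Here $\rho=\rho_0$. Fix $\theta>0$ and a polynomial $p$ such that
$$|E|+\theta\le1/p(E)\le|E|+2\theta\quad\text{on }[-R,R].$$
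Constants may depend on $M$ and $p$. Put $Q=p(J')^{-1}\ge J'$, and
$$\Psi(w)=A(y)+\langle\nabla A(y),w\rangle+\tfrac12\langle Qw,w\rangle .$$
This function is minimal at $w^*=-p(J')\nabla A(y)$. The matrix $p(J')$ has bounded entries and bounded band width, so $\EE|w_i^*|^3\le C\beta^{-3/2}$ by Lemma \ref{l:apr}(c). Compare the conditional law of $w=\mathbf x-y=-\rho G$, given $(y,e)$, with the Gaussian law of mean $w^*$ and covariance $(\beta Q)^{-1}$. This gives
$$H(\mathbf x\,|\,y,e)\le\frac{nd}2\log\frac{2\pi}\beta-\frac12\EE\log\det Q+\beta\,\EE\big(\Psi(w)-\Psi(w^*)\big).$$
By Taylor's formula, and because $A\ge0$,
\begin{align*}
\Psi(w^*)&\ge A(y+w^*)-C\sum|w_i^*|^3\ge-C\sum|w_i^*|^3,\\
\Psi(w)&\le A(\mathbf x)+\tfrac12\rho^2\langle(Q-J')G,G\rangle+C\rho^3\sum|G_i|^3 .
\end{align*}
Therefore
$$X\le-\frac12\EE\log\det Q+\frac{M^2}2\EE\langle(Q-J')G,G\rangle+Cn\beta^{-1/2}.$$

For a polynomial $f$, replacing $J'$ by $J_n$ in $\EE\tr f(J')$ or in $\EE\langle f(J')G,G\rangle$ costs at most $C_fn\rho$, and both expressions then become $\EE\tr f(J_n)$. By uniform approximation, the cost is $n\,o(1)$ for continuous $f$. Since $N_{\mu_\infty}$ is carried by $[0,R]$, where $1/p(E)-E\le2\theta$, we obtain
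$$\overline{\lim}\ X/n\le-\frac12\int\log E\,dN_{\mu_\infty}+dM^2\theta .$$
Let $\theta\to0$ and use Lemma \ref{l:th}(b).
\end{proof}

Insert \eqref{e:macro} and the two lemmas into \eqref{e:split}, and note that $\EE\log a_\beta\to\frac12b(\mu_\infty)$. Letting $M\to\infty$ and then $\kappa\to0$ gives (b). This proves Theorem \ref{t:full}.

\smallskip
{\bf Sufficient conditions.}

\begin{proof}[Proof of Theorem \ref{t:suff} under (P)]
Take $\beta$ in a convergent sequence and $\eta=\beta^{-1/4}$. We may assume $a\le1/2$. Put $n=\lfloor\kappa\log\beta\rfloor$, where $\kappa>0$ is small and fixed below.

\emph{Shadowing.} By the graph property we can couple $x$ with an orbit $\gamma$, whose law is at most $C\mu$, so that $\gamma_0$ has law $m_\beta$ and $\EE|x_0-\gamma_0|\le\beta^{-a}$. Put $\eps=\beta^{-a/2}$. With probability tending to $1$,
$$|x_0-\gamma_0|\le\eps,\qquad\sum_{i=0}^{2n}\tS(x_i,x_{i+1})\le\eps .$$
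A nonnegative function with bounded hessian satisfies $|\nabla f|^2\le Cf$. Applied to $\tS(x_{i-1},\cdot)+\tS(\cdot,x_{i+1})$, this gives $|\xi_i|\le C\sqrt\eps$ for $1\le i\le2n$. Applied to $\tS(\gamma_{-1},\cdot)+\tS(\cdot,x_1)$, whose value at $\gamma_0$ is at most $C\eps$, it gives
$$|\partial_2S(\gamma_{-1},\gamma_0)+\partial_1S(\gamma_0,x_1)|\le C\sqrt\eps .$$
The corresponding quantities vanish along $\gamma$. As $\|B+I\|\le1/2$, induction yields $|x_i-\gamma_i|\le C^i\sqrt\eps$ for $i\le2n+1$.

Write $T_n=T_n^{i\eta}$. The exterior powers of $T_n(x)$, $T_n(\sigma^nx)$, $T_{2n}(x)$ differ from those of $T_n^0(\gamma)$, $T_n^0(\sigma^n\gamma)$, $T_{2n}^0(\gamma)$ by at most $C^n(\sqrt\eps+\eta)$, and the latter have norms at least $C^{-n}$. We fix $\kappa$ so small that the ratios of corresponding norms tend to $1$.

By Kingman's theorem, $\frac1n\log\|\wedge^jT_n^0\|$ converges in $L^1(\mu)$ to an invariant function $L_j$. Moreover $L_{d+1}\le L_d$, because the exponents come in opposite pairs. Put $l_j(x)=\frac1n\log\|\wedge^jT_n(x)\|$. As the law of $\gamma$ is at most $C\mu$, we get, in probability,
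\begin{equation}\label{e:av}
\begin{gathered}
l_j(\sigma^nx)=l_j(x)+o(1),\qquad l_{d+1}(x)\le l_d(x)+o(1),\\
\tfrac1n\log\|\wedge^jT_{2n}(x)\|=l_j(x)+l_j(\sigma^nx)+o(1).
\end{gathered}
\end{equation}
Viewing $L_d$ as a bounded Borel function on the projected Mather set, we also get $\EE l_d=\int L_d\,dm_\beta+o(1)$. This tends to $\Lambda(\mu_\infty)$, since $m_\beta\to\mu_\infty^0$ weakly and $m_\beta\le C\mu^0$.

\emph{Gluing.} Fix an integer $m$ and $\delta>0$. By stationarity, \eqref{e:av} holds simultaneously at $\sigma^{tn}x$ for $0\le t<m$. The numbers $e^{ns_j}$, with $s_j=l_j-l_{j-1}$, are the singular values of $T_n(x)$. Let $j=j(x)$ be the largest index in $\{1,\dots,d\}$ with $s_j-s_{j+1}\ge\delta$, and let $j=0$ if there is none. Since $s_{d+1}\le o(1)$,
$$l_j\ge l_d-d^2\delta-o(1).$$
Suppose $j\ge1$, and let $M_t=\wedge^jT_n(\sigma^{tn}x)$. The gap shows that
$$M_t/\|M_t\|=u_tv_t^*+O(e^{-n\delta/2})$$
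for unit vectors $u_t,v_t$. The second line of \eqref{e:av} then gives $|v_{t+1}^*u_t|\ge e^{-o(n)}$. Expanding the product of the $m$ matrices, we find
$$\frac1{mn}\log\|\wedge^jT_{mn}(x)\|\ge l_j(x)-o(1)$$
in probability, which is also true if $j=0$. All these variables are bounded. Lemma \ref{l:th}(c), applied at time $mn$, gives $D\le d^2\delta+C/(m\kappa)$. Hence $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:suff} under (A3) or (A3$'$)]
Fix $n\ge2$. The Markov property gives, as in \eqref{e:one},
$$nP_\beta=\Big\{H(x_n|x_0)+\frac d2\log\frac\beta{2\pi}-\beta\,\EE S_n(x_0,x_n)\Big\}+\EE\log a^{(n)}_\beta(x_0,x_n),$$
where
$$a_\beta^{(n)}(x_0,x_n)=\Big(\frac\beta{2\pi}\Big)^{\frac{(n-1)d}2}e^{\beta S_n(x_0,x_n)}\int\prod_{i=0}^{n-1}\big(a_\beta e^{-\beta\tS}\big)(x_i,x_{i+1})\,dx_1\cdots dx_{n-1}.$$

By stationarity, $\EE S_n$ does not depend on $u$. Under (A3$'$), Jensen's inequality bounds the upper limit of the braces by $o(n)$. Under (A3), it gives $H(x_0,x_n)-\beta\EE S_n\le o(n)-d\log\beta$ for large $\beta$. By \eqref{e:one},
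$$H(x_0)\ge H(x_1|x_0)-C\ge-\tfrac d2\log\beta-C,$$
so the conclusion is the same.

A segment of a path $\gamma\in Z$ is the only minimizer between its end points, and it is nondegenerate. Indeed, a second minimizer, or a null vector of the hessian, could be spliced into $\gamma$. It would give a solution of the Euler--Lagrange recurrence, or of its linearization, agreeing with $\gamma$, or with $0$, at two consecutive sites. So, uniformly near the end points of these segments, the Laplace method gives
$$a_\beta^{(n)}\longrightarrow\Big(\prod_{i=0}^{n-1}|\det B|\Big/\det J_{n-1}\Big)^{1/2},$$
evaluated at the minimizer. Everywhere, $a_\beta^{(n)}\le C_n\beta^{nd/2}e^{S_n}$. By Lemma \ref{l:apr}(a) and (b), the other end points contribute at most $o(1)$ to $\EE\log a^{(n)}_\beta$.

Fischer's inequality makes $\log\det(J_n+\theta)$ subadditive for $\theta>0$. Hence
$$\frac1{n-1}\int\log\det J_{n-1}\,d\mu_\infty\ge\int\log E\,dN_{\mu_\infty}=\Lambda(\mu_\infty)+b(\mu_\infty).$$
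Letting $k\to\infty$ and then $n\to\infty$, we obtain $\limsup_kP_{\beta_k}\le-\frac12\Lambda(\mu_\infty)$. By Theorem \ref{t:full}(a), this forces $h(\mu_\infty)=0$ and $\lim_kP_{\beta_k}=F(\mu_\infty)=\Fm$. This holds for every convergent sequence, so Corollary \ref{c:iff} gives $D=0$.
\end{proof}

{\bf Almost every potential.}

\begin{proof}[Proof of Theorem \ref{t:strata}]
Let $\KK$ be the convex set of stationary measures with square integrable increments. The average action of $\nu\in\KK$ has the form
$$\A_{t,\zeta}(\nu)=\A_{0,0}(\nu)-\langle t,\ell(\nu)\rangle-\sum_l\zeta_l\,l^{-r-2}\nu^0(e_l),$$
where $\ell_i(\nu)$ is $\nu^0(f_i)$ plus the scalar product of $\omega_i$ with the rotation vector of $\nu$. Its minimum is $-c(t)$, and $\partial c(t)$ is the image under $\ell$ of the set of minimizing measures. For fixed $(t,\zeta)$, the only property of the Gibbs measures that we need is:
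\begin{equation}\label{e:near}
\text{there is $\nu_\beta\in\KK$ with $\nu_\beta^0=\mu_\beta^0$ and $\A_{t,\zeta}(\nu_\beta)\le-c(t)+C\beta^{-1}\log\beta$.}
\end{equation}
By Lemma \ref{l:apr}(a), we can take $\nu_\beta=\mu_\beta$.

\emph{Stability under constraints.} Choose $j$ of the $p$ coordinates, and split $t=(t',t'')$ and $\ell=(\ell',\ell'')$ accordingly. Fix $y\in\mathbb Q^j$ such that $\KK_y=\{\nu\in\KK:\ell'(\nu)=y\}$ is not empty. For fixed $t''$ put
$$\Phi(\zeta)=\inf_{\KK_y}\A_{(0,t''),\zeta}.$$
This function is concave and $1$-Lipschitz in each $\zeta_l\in\R$. Let $\Xi_{l,\delta}\ge0$ be minus its symmetric second difference of step $\delta$ in $\zeta_l$. Then $\int_\R\Xi_{l,\delta}\,d\zeta_l\le2\delta^2$. So the sum of $l^{-2}\delta^{-3/2}\Xi_{l,\delta}$, over all $l$ and all dyadic $\delta\le1$, has finite expectation. Almost surely,
\begin{equation}\label{e:Xi}
\Xi_{l,\delta}\le Cl^2\delta^{3/2}\quad\text{for all $l$ and all dyadic $\delta\le1$.}
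\end{equation}

Let $\nu,\tilde\nu\in\KK_y$ achieve the infimum up to $\delta^2$. Use them as competitors at $\zeta_l+\delta$ and at $\zeta_l-\delta$, in either order. This gives
$$\delta\,l^{-r-2}\,|\nu^0(e_l)-\tilde\nu^0(e_l)|\le2\delta^2+\Xi_{l,\delta},$$
so that $|\nu^0(e_l)-\tilde\nu^0(e_l)|\le Cl^{r+4}\delta^{1/2}$. Approximating Lipschitz functions by their Fej\'er means of order $K$, we get
$$W_1(\nu^0,\tilde\nu^0)\le CK^{-1/2}+CK^{d(r+5)}\delta^{1/2}.$$
Optimizing in $K$,
\begin{equation}\label{e:stab}
W_1(\nu^0,\tilde\nu^0)\le C\delta^{a'},\qquad a'=a'(d,r)>0 .
\end{equation}
By Fubini's theorem, almost every $\zeta$ has the following property: for every splitting and every $y$, \eqref{e:Xi} holds for almost every $t''$. We fix such a $\zeta$.

\emph{The strata.} The set $\Sigma_j$ is covered by countably many sets $\Gamma$, indexed by a splitting, by $y$ and by a rational $\varrho>0$. Here $\Gamma$ consists of those $t$ for which the projection of $\partial c(t)$ on the chosen coordinates contains the closed ball $\bar B(y,\varrho)$. Let $t,s\in\Gamma$ with $t'\ne s'$. Choose subgradients at $t$ and at $s$ whose projections differ by $-\varrho(t'-s')/|t'-s'|$. Monotonicity of $\partial c$ gives $\varrho|t'-s'|\le C|t''-s''|$, with $C$ locally uniform. So $\Gamma$ is locally a Lipschitz graph over a subset of $\R^{p-j}$. Consequently \eqref{e:stab} holds at almost every point of $\Gamma$, for the Hausdorff measure of dimension $p-j$.

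Let $t$ be such a point, and let $\mu\in\KK_y$ be a minimizing measure for $t$. The vectors $\ell(\nu_\beta)$ are bounded, because the actions are. Hence, for a small fixed $\theta>0$, there are minimizing measures $\mu_\beta'$ such that
$$\nu=\theta\nu_\beta+(1-\theta)\mu_\beta'\in\KK_y .$$
On $\KK_y$, the actions $\A_{t,\zeta}$ and $\A_{(0,t''),\zeta}$ differ by a constant. So \eqref{e:near} and \eqref{e:stab} give $W_1(\nu^0,\mu^0)\le C\beta^{-a'/3}$. Restrict an optimal coupling of $\nu^0$ and $\mu^0$ to the part $\theta\mu_\beta^0$ of its first marginal. The second marginal becomes $\theta m_\beta$, where $m_\beta\le\mu^0/\theta$ and $W_1(\mu_\beta^0,m_\beta)\le C\theta^{-1}\beta^{-a'/3}$. This is (P).
\end{proof}

\subsection{Proof in continuous time}
It remains to check (S), (K) and \eqref{e:near}, and to study the example.

\smallskip
{\bf The time one kernel.} Since $\|V''\|\le1/2$, the action on paths from $x$ to $y$ in time one is uniformly convex. Its minimizer $\gamma$ solves $\ddot\gamma=-V'(\gamma)$, which with these end points is a fixed point problem in $C^0$ with contraction constant $1/16$. So $\gamma$ is $C^2$ in $(x,y)$, with bounded first and second derivatives, and $\|\partial_y\gamma\|\le16/15$. Now $\partial_1S=\omega-\dot\gamma_0$, $\partial_2S=\dot\gamma_1-\omega$, and
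$$\dot\gamma_0=y-x+\int_0^1(1-t)V'(\gamma_t)\,dt,$$
with a similar formula for $\dot\gamma_1$. Property (S) follows.

Let $w$ be a standard Brownian bridge on $[0,1]$. The Feynman--Kac and Cameron--Martin formulas give the expression in (K), with
$$a_\beta(x,y)=\EE\exp\Big(\beta\int_0^1\big(V(\gamma+\beta^{-1/2}w)-V(\gamma)-\beta^{-1/2}\langle V'(\gamma),w\rangle\big)\,dt\Big).$$
The exponent is at most $\frac14\int|w|^2$ in modulus. It differs from $\frac12\int\langle V''(\gamma)w,w\rangle$ by at most $C\beta^{-1/2}\|w\|_\infty^3$. By dominated convergence, $a_\beta$ tends uniformly to $\EE\exp\frac12\int\langle V''(\gamma)w,w\rangle$. By the Gelfand--Yaglom formula (see \cite[Theorem 1.1.3]{A1}), this is $\det(\dot Y_0\mapsto Y_1)^{-1/2}$, where $\ddot Y+V''(\gamma)Y=0$ and $Y_0=0$. That number equals $|\det B|^{1/2}$, which proves (K).

\smallskip
{\bf The current velocity.} Put $\eps=1/\beta$, let $\rho$ now denote the density of $\mu_\beta^0$, and set
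$$b_+=\omega+\eps\nabla\log\psi_\beta,\qquad b_-=\omega-\eps\nabla\log\psi_\beta^*,\qquad v=\tfrac12(b_++b_-).$$
Then $b_+-b_-=\eps\nabla\log\rho$, and the eigenvalue equations read
\begin{equation}\label{e:ric}
\pm\eps\dv b_\pm+|b_\pm|^2+2V=2\eps\lambda_\beta .
\end{equation}
Their difference says that $\dv(\rho v)=0$. Since $v-\omega$ is a gradient, $\int|v|^2\rho=\int\langle\omega,v\rangle\rho$. Integrating the sum of the two equations against $\rho$ then gives
\begin{equation}\label{e:cur}
\int(\LL(x,v(x))+c)\,\rho\,dx=-\eps P_\beta-\frac18\int|b_+-b_-|^2\rho\,dx .
\end{equation}

In the proof of Theorem \ref{t:strata}, we now take for $\KK$ the set of closed measures. These are the compactly supported probabilities on $\T^d\times\R^d$ for which $\langle\nabla f(x),v\rangle$ has zero integral for all $f\in C^1(\T^d)$. They include the minimizing measures, and all of them have action at least $-c$ \cite{Mn}. The lift $\nu_\beta$ of $\mu_\beta^0$ to the graph of $v$ is closed. Thus \eqref{e:cur} and $P_\beta\ge-C$ give \eqref{e:near}, and the rest of that proof is unchanged. We also see from \eqref{e:cur} that $P_\beta\le0$.

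\smallskip
{\bf The example.}

\begin{proof}[Proof of Theorem \ref{t:ex}]
We have $\|V''\|\le21\varkappa^2<1/2$ and $\omega=\int_0^1|g|$. With $u'=|g|-\omega$ we get $\LL-u'v=\frac12(v-|g|)^2$. So $c=0$, and $Z$ consists of the solutions of $\dot x=|g(x)|$. The ergodic minimizing measures are $\delta_0$ and $\delta_{1/2}$, with exponents $|g'(0)|=3\varkappa$ and $|g'(1/2)|=\varkappa$. This gives $\Fm$.

\emph{The eigenvalue.} Let $U=(g^2+\eps)^{1/2}$, so that $|U'|\le1$. At a maximum point of $b_+-U$ or of $-b_+-U$ we have $|b_+'|\le1$. There, \eqref{e:ric} and $\lambda_\beta\le0$ give $|b_+|\le U$. Hence $|b_+|\le U$ everywhere, and likewise $|b_-|\le U$. Divide \eqref{e:ric} by $U$, integrate over the circle, and use $\int b_\pm=\int|g|$. After an integration by parts,
$$\int\frac{(U-b_\pm)^2}U+2\eps|\lambda_\beta|\int\frac1U=\int\frac{(U-|g|)^2}U\pm\eps\int\frac{(U-b_\pm)U'}{U^2}.$$
Now $U-|g|\le\eps/U$ and $\eps^2\int U^{-3}\le C\eps$. By Cauchy--Schwarz,
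\begin{equation}\label{e:L2}
\int\frac{(U-b_\pm)^2}U+\eps|\lambda_\beta|\int\frac1U\le C\eps .
\end{equation}
Small neighbourhoods of $0$ and $1/2$ contribute $(1+o(1))\frac{\log\beta}{3\varkappa}$ and $(1+o(1))\frac{\log\beta}{\varkappa}$ to $\int1/U$, and the rest is bounded. So $P_\beta=\lambda_\beta\to0$.

\emph{The measure.} We claim that $v/U$ is bounded below by a positive constant, and that $(v/U)(x_\eps)\to1$ whenever $U(x_\eps)^2/\eps\to\infty$. Take any points $x_\eps$, put $U_0=U(x_\eps)$, and let $Q_\pm(s)$ and $\Gamma(s)$ be the values of $b_\pm/U_0$ and $U/U_0$ at $x_\eps+\eps s/U_0$. Then
$$\pm Q_\pm'+Q_\pm^2=\Gamma^2-(1-2\lambda_\beta)\frac\eps{U_0^2},\qquad|Q_\pm|\le\Gamma,\qquad|\Gamma'|\le\frac\eps{U_0^2}\le1,$$
with $\Gamma(0)=1$ and $\Gamma\ge\sqrt\eps/U_0$. Along a subsequence these functions converge locally uniformly on $\R$, and by \eqref{e:L2} the limits satisfy $\int_\R(\Gamma-Q_\pm)^2/\Gamma<\infty$.

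If $\eps/U_0^2\to0$, the limits satisfy $\Gamma=1$ and $\pm Q_\pm'=1-Q_\pm^2$. The only solution with $|Q_\pm|\le1$ and $1-Q_\pm\in L^2$ is $Q_\pm=1$. Otherwise the limit $\Gamma$ is bounded below by a positive constant, so $Q_++Q_-$ cannot vanish identically. This sum solves the linear equation $(Q_++Q_-)'=(Q_--Q_+)(Q_++Q_-)$, so it does not vanish at $0$. Finally $v>0$, because $\rho v$ is a constant $\mathbf j$ and $\int v=\omega>0$. The claim follows.

Thus $\rho=\mathbf j/v$ is at most $C\mathbf j/U$, and is equivalent to $\mathbf j/U$ where $U\gg\sqrt\eps$. For fixed $K$, the set $\{U\le K\sqrt\eps\}$ contributes $O(1)$ to $\int1/U$. Therefore
$$\mathbf j\log\beta\to\frac{3\varkappa}4,\qquad\mu_\beta^0\to\tfrac14\delta_0+\tfrac34\delta_{1/2}.$$
So $\Lambda(\mu_\infty)=3\varkappa/2$ and $F(\mu_\infty)=-3\varkappa/4$. Theorem \ref{t:main} gives $D\ge3\varkappa/8$ along any convergent sequence.

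\emph{The defect.} In each component of $\{g\ne0\}$ choose a closed arc which the flow of $|g|$ crosses in time $1$. Let $K_0$ be the union of these two arcs. Given $\theta>0$, let $K_1\supset K_0$ be a union of two open arcs, each crossed in time $1+\theta$.

There is $\delta>0$ such that $\langle J(\gamma)Y,Y\rangle\ge4\delta|Y|^2$ whenever $\gamma\in Z$ and $Y\in\ell^2$ vanishes at the sites where $\gamma_i\in K_0$. At the two hyperbolic fixed points this is clear. If $\gamma$ is heteroclinic, shift it so that $\gamma_0\in K_0$. Then $J(\gamma)\ge0$, and its essential spectrum is positive. Its kernel is spanned by the velocities $(\dot\gamma_i)$, which never vanish. So $J(\gamma)$ is positive definite on $\{Y_0=0\}$, uniformly because $K_0$ is compact.

Take a partition of unity $\sum_m\chi_m^2=1$ on $\Z$, with $\chi_m$ supported in $[(m-1)L,(m+1)L]$ and $C/L$-Lipschitz. For $L$ large and every path,
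$$\langle JY,Y\rangle\ge\sum_m\langle J\chi_mY,\chi_mY\rangle-\delta|Y|^2 .$$
Call a window good if $x$ is so close there to some $\gamma\in Z$ that the two hessians differ by at most $\delta$, and that $\gamma_i\in K_0$ implies $x_i\in K_1$. If $Y$ vanishes on the other windows and at the sites where $x_i\in K_1$, then $\langle J(x)Y,Y\rangle\ge2\delta|Y|^2$. By the min-max principle and Lemma \ref{l:apr}(b),
$$N_{\mu_\beta}([-\delta,\delta])\le\mu_\beta^0(K_1)+O(\beta^{-1}\log\beta)=(2+2\theta+o(1))\,\mathbf j .$$
For fixed $\eta>0$, Lemma \ref{l:th}(b) gives
$$\Lambda_\eta(\mu_\beta)-\Lambda_{\beta^{-1/4}}(\mu_\beta)\le N_{\mu_\beta}([-\delta,\delta])\log(\eta\beta^{1/4})+\eta^2/\delta^2 .$$
Let $\beta\to\infty$, then $\eta\to0$, then $\theta\to0$. We obtain $D\le\frac14\cdot2\cdot\frac{3\varkappa}4=\frac{3\varkappa}8$.
\end{proof}

\end{document}
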